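# A one-induction proof of the Del Moral–Garnier central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Moral and Garnier proved that their genealogical particle estimator of a rare-event probability is unbiased and asymptotically normal. They also obtained a central limit theorem and the first-order bias for the estimator of conditional expectations given the event. We prove all four statements from one induction on a complex Laplace transform and one algebraic identity. The proof uses no prior result on particle systems, no separate law of large numbers, and no martingale or triangular-array limit theorem. In a supplement on unbounded potentials, we show that the central limit theorem holds exactly when its variance formula is finite.

## 1. The theorem

Let $(X_p)_{0\le p\le n}$ be a Markov chain on arbitrary measurable spaces $E_p$, with $X_0=x_0$. The path $Y_p=(X_0,\dots,X_p)$ takes values in $F_p=E_0\times\dots\times E_p$. Write $\pi_p$ for its law and $M_p$ for the kernel that extends a path by one step, so that $\pi_p=\pi_{p-1}M_p$. All functions below are measurable.

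Let $G_p:F_p\to(0,\infty)$ be potentials, with $G_0=1$. The standing assumption of [DG, §2.4.1] is

$$\sup_{y,y'}\,G_p(y)/G_p(y')<\infty\quad\text{for each }p.\tag{A}$$

Equivalently, each $G_p$ is bounded above and bounded away from zero. Put

$$H_p(x_0,\dots,x_p)=\prod_{k<p}G_k(x_0,\dots,x_k).$$

For $p\ge1$ this does not depend on $x_p$, so we also regard it as the function $H_{p-1}G_{p-1}$ on $F_{p-1}$.

**The algorithm.** Start $N$ particles at $\xi_0^j=x_0$. Let $\mathcal F_p$ be generated by generations $0,\dots,p$. Given $\mathcal F_{p-1}$, draw the paths $\xi_p^1,\dots,\xi_p^N$ independently from

$$\mu_p=\frac{\sum_jG_{p-1}(\xi_{p-1}^j)\,M_p(\xi_{p-1}^j,\cdot)}{\sum_jG_{p-1}(\xi_{p-1}^j)} .$$

The estimator of $\pi_p(f)$ is

$$\nu_p(f)=\frac1N\sum_{j=1}^N Z_p\,\frac{f(\xi_p^j)}{H_p(\xi_p^j)},\qquad\text{where}\quad Z_p=\prod_{k<p}\frac1N\sum_{j=1}^NG_k(\xi_k^j).$$

We suppress the dependence on $N$. All limits are as $N\to\infty$ with $n$ fixed.

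**The limiting covariance.** For $f$ on $F_p$ and $k\le p$, let $f_k=M_{k+1}\cdots M_pf$, so that $f_k(Y_k)=\mathbb E[f(Y_p)\mid Y_k]$. Define

$$C_p(f,g)=\sum_{k=1}^p\Big[\pi_k(H_k)\,\pi_k\Big(\frac{f_kg_k}{H_k}\Big)-\pi_p(f)\pi_p(g)\Big],\qquad \sigma_p^2(f)=C_p(f,f).$$

**The rare event.** Let $\alpha$ be the indicator of a measurable subset of $F_n$ with $P=\pi_n(\alpha)>0$. In [DG] this set is $\{V_n(x_n)\ge a\}$. For a bounded real function $\varphi$ on $F_n$, put

$$c=\frac{\pi_n(\varphi\alpha)}{P},\qquad \beta=(\varphi-c)\alpha,\qquad \hat P=\nu_n(\alpha),\qquad \hat c=\frac{\nu_n(\varphi\alpha)}{\hat P},$$

with $\hat c=0$ when $\hat P=0$. Note that $\pi_n(\beta)=0$.

**Theorem 1** (Del Moral–Garnier). *Under (A):*

1. $\mathbb E\hat P=P$;
2. $\sqrt N(\hat P-P)\Rightarrow\mathcal N(0,\sigma_n^2(\alpha))$;
3. $\sqrt N(\hat c-c)\Rightarrow\mathcal N(0,P^{-2}\sigma_n^2(\beta))$;
4. $N\,\mathbb E\big[(\hat c-c)\mathbf 1_{\hat P>0}\big]\to-P^{-2}C_n(\alpha,\beta)$.

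Parts 1–3 are the main theorem of [DG], Theorem 2.3. Part 4 is its companion, Theorem 2.5. In the notation of [DG],

$$\hat P=P_n^N(a),\quad \hat c=P_n^N(a,\varphi),\quad \alpha_k=P_{k,n}(a),\quad \beta_k=P_{k,n}(a,\varphi),$$

$$\pi_k(H_k)=\gamma_k(1),\qquad \pi_k(g/H_k)=\gamma_k^-(1)\,\eta_k^-(g).$$

Thus the variances in parts 2 and 3 agree term by term with their (2.27) and (2.30).

## 2. Previous proofs and what is new

Central limit theorems for these particle systems go back to Del Moral and Guionnet [DGu] and Del Moral and Miclo [DMi]. There are two standard routes.

*Martingale decompositions.* The proof in [DG] imports the joint central limit theorem for local sampling errors [D, Theorem 9.3.1]. It proves $L^q$ bounds by Burkholder's inequality, passes to normalized measures, and evaluates the variances with a Feynman–Kac semigroup. The bias requires a further lemma on products of fluctuation fields and a preliminary bias expansion. Chan and Lai [CL, Corollary 1] use a martingale representation and a separately proved law of large numbers. They allow unbounded weights when the limiting variance is finite.

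*Induction on generations.* Chopin [C], Künsch [K] and Douc and Moulines [DM] condition on the previous step; see [CP, Chapter 11] for a textbook account. The shortest version I know applies this induction to the characteristic function of the unnormalized estimator. It is used for more general algorithms in [BJKT] and [S]. Specialized to the present algorithm, it consists of a law of large numbers, a conditional central limit theorem for triangular arrays, the induction, and Slutsky's lemma for the ratio. It gives convergence in law, so part 4 needs additional moment estimates.

The proof below keeps the classical idea of conditioning on the previous generation, and makes two changes.

**The induction supplies its own estimates.** We prove that the Laplace transform of the rescaled error converges for every bounded *complex* test function. Imaginary test functions give the central limit theorem. Real ones give the moment bounds that the next inductive step needs. This suffices because the conditional variance is a quadratic polynomial in three estimates from the previous generation. So one induction replaces the law of large numbers, the $L^q$ inequalities and the central limit theorem. Its step uses only Taylor's formula and Cauchy–Schwarz.

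**We never divide by the random denominator.** Parts 3 and 4 both follow from identity (7), which remains true when no particle reaches the event. No bound on $\mathbb P(\hat P=0)$ or on small values of $\hat P$ is needed.

Several ingredients have precedents. Writing the estimator as a weighted sample for the original law follows [CL], and removes the need for the Feynman–Kac semigroup. Laplace transforms are used for moderate deviations in [DGN] and [DHW], supported there by separate concentration or moment estimates. Identity (7) is the pathwise form of the Hartley–Ross formula for the bias of a ratio [HR]. The contribution here is the resulting short proof, which is the whole of Section 3.

## 3. Proof of Theorem 1

Put $S_p(f)=\sqrt N\,(\nu_p(f)-\pi_p(f))$. Test functions in this section are bounded and may be complex. Squares such as $f^2$ are taken without conjugation. Constants in $O(\cdot)$ are deterministic and independent of $N$.

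### Step 1. One generation

Fix $p\ge1$ and write $M=M_p$, $H=H_p$. For $h$ on $F_p$, the definitions give

$$Z_p\,\mu_p(h)=\frac{Z_{p-1}}N\sum_j(G_{p-1}Mh)(\xi_{p-1}^j)=\nu_{p-1}(H\,Mh)=\nu_{p-1}\big(M(Hh)\big).\tag{1}$$

The last equality holds because $H$ does not depend on the new coordinate.

Given $\mathcal F_{p-1}$, the estimate $\nu_p(f)$ is the average of the i.i.d. variables $U_j=Z_p\,(f/H)(\xi_p^j)$. Taking $h=1$, $f/H$ and $f^2/H^2$ in (1) gives their conditional mean and variance:

$$m:=\mathbb E[U_1\mid\mathcal F_{p-1}]=\nu_{p-1}(Mf),\tag{2}$$

$$\hat v(f):=\mathbb E[(U_1-m)^2\mid\mathcal F_{p-1}]=\nu_{p-1}(H)\,\nu_{p-1}\big(M(f^2/H)\big)-\nu_{p-1}(Mf)^2 .\tag{3}$$

Since $\nu_0=\pi_0$, iterating (2) gives $\mathbb E\nu_p(f)=\pi_p(f)$. This proves **part 1**.

Let $v(f)$ be the right side of (3) with $\pi_{p-1}$ in place of $\nu_{p-1}$. It is the last summand in $\sigma_p^2(f)$, so

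$$\sigma_p^2(f)=\sigma_{p-1}^2(Mf)+v(f).\tag{4}$$

### Step 2. The induction

**Claim.** *For $0\le p\le n$ and every bounded complex $f$ on $F_p$,*

$$\mathbb E\,e^{S_p(f)}=e^{\sigma_p^2(f)/2}+O(N^{-1/2}).\tag{5}$$

First observe that the claim at level $p$ implies, for every bounded complex $g$,

$$\|e^{S_p(g)}\|_2=O(1)\qquad\text{and}\qquad\|S_p(g)\|_4=O(1).\tag{6}$$

For the first bound, take $f=2\operatorname{Re}g$. For the second, take $f=\pm\operatorname{Re}g$ and $f=\pm\operatorname{Im}g$, and use $x^4\le24(e^x+e^{-x})$.

*Proof of the claim.* For $p=0$ we have $S_0=0$ and $\sigma_0^2=0$. Assume the claim at level $p-1$. By (2),

$$S_p(f)=S_{p-1}(Mf)+N^{-1/2}\sum_{j=1}^N(U_j-m).$$

By (A), the $U_j$ and the three estimates in (3) are bounded by a deterministic constant. Conditional independence and Taylor's formula therefore give

$$\mathbb E\big[e^{S_p(f)}\mid\mathcal F_{p-1}\big]=e^{S_{p-1}(Mf)}\,\Psi,$$

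where

$$\Psi=\Big(1+\frac{\hat v(f)}{2N}+O(N^{-3/2})\Big)^N=e^{\hat v(f)/2}+O(N^{-1/2}).$$

The map $(x,y,z)\mapsto e^{(xy-z^2)/2}$ is Lipschitz on bounded subsets of $\mathbb C^3$. Hence (3) gives

$$|\Psi-e^{v(f)/2}|\le O(N^{-1/2})\Big(1+|S_{p-1}(H)|+|S_{p-1}(M(f^2/H))|+|S_{p-1}(Mf)|\Big).$$

By Cauchy–Schwarz and (6) at level $p-1$,

$$\Big|\mathbb Ee^{S_p(f)}-e^{v(f)/2}\,\mathbb Ee^{S_{p-1}(Mf)}\Big|\le\|e^{S_{p-1}(Mf)}\|_2\;\|\Psi-e^{v(f)/2}\|_2=O(N^{-1/2}).$$

The induction hypothesis for $Mf$ and (4) now give (5). ∎

For the rest of this section write $S=S_n$. For real $f$, apply (5) to $itf$ with $t\in\mathbb R$. Lévy's continuity theorem gives $S(f)\Rightarrow\mathcal N(0,\sigma_n^2(f))$. Taking $f=\alpha$ proves **part 2**.

By (6), the variables $S(f)^2$ are uniformly integrable, so $\mathbb E[S(f)^2]\to\sigma_n^2(f)$. Taking $f=\alpha\pm\beta$ and subtracting gives

$$\mathbb E[S(\alpha)S(\beta)]\to C_n(\alpha,\beta).$$

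### Step 3. The ratio

Let $R$ be either $\hat c-c$ or $(\hat c-c)\mathbf 1_{\hat P>0}$. In both cases

$$|R|\le2\|\varphi\|_\infty\qquad\text{and}\qquad R\,\hat P=\nu_n(\beta).$$

The equality also holds when $\hat P=0$, because both sides then vanish. Substituting $\hat P=P+S(\alpha)/\sqrt N$ and $\nu_n(\beta)=S(\beta)/\sqrt N$ gives

$$P\sqrt N\,R=S(\beta)-R\,S(\alpha).\tag{7}$$

Since $R$ is bounded, (6) and (7) give $\|R\|_4=O(N^{-1/2})$. Hence $\|R\,S(\alpha)\|_2=O(N^{-1/2})$, and $P\sqrt N R$ has the same limit law as $S(\beta)$. This proves **part 3**.

Finally, multiply (7) by $P\sqrt N$ and apply (7) again to the last term:

$$P^2N\,R=P\sqrt N\,S(\beta)-S(\alpha)S(\beta)+R\,S(\alpha)^2 .$$

The first term on the right has mean zero by Step 1. The mean of the second tends to $-C_n(\alpha,\beta)$. The mean of the third is at most $\|R\|_2\|S(\alpha)\|_4^2=O(N^{-1/2})$ in absolute value. This proves **part 4** and completes the proof of Theorem 1. ∎

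**Remarks.** The proof shows that $\mathbb E|\hat P-P|^4$ and $\mathbb E|\hat c-c|^4$ are $O(N^{-2})$. By Borel–Cantelli, this also gives the almost sure convergence in [DG, (2.19)–(2.20)]. A random initial state, as in [DG, §3], is covered by placing a deterministic dummy state before it.

## 4. Supplement: unbounded potentials

This section is not needed for Theorem 1. It is included because the exponential potentials in the Gaussian examples of [DG] violate (A).

Assume only that $0<G_p<\infty$ and $\pi_p(H_p)<\infty$ for all $p\le n$. For real $f\in L^1(\pi_n)$, each summand of $\sigma_n^2(f)$ lies in $[0,\infty]$, by Cauchy–Schwarz.

**Theorem 2.** *For every real $f\in L^1(\pi_n)$, the estimator $\nu_n(f)$ is unbiased and converges to $\pi_n(f)$ in $L^1$. Moreover:*

- *if $\sigma_n^2(f)<\infty$, then $S_n(f)\Rightarrow\mathcal N(0,\sigma_n^2(f))$;*
- *if $\sigma_n^2(f)=\infty$, then $|S_n(f)|\to\infty$ in probability.*

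The finite-variance case is known [CL, Corollary 1]. I have not seen the converse stated.

*Proof.* Identities (1) and (2) hold for nonnegative functions. So $\mathbb E\nu_p(f)=\pi_p(f)$ for $f\ge0$, and then for $f\in L^1(\pi_p)$. In particular, changing $f$ on a $\pi_p$-null set leaves $\nu_p(f)$ almost surely unchanged. Formula (3) holds whenever $f$ and $f^2/H$ are integrable.

Fix $p\ge1$ and a real $f\in L^1(\pi_p)$, and keep the notation of Step 1. Set

$$D(f)=S_p(f)-S_{p-1}(Mf),\qquad I_K=\mathbf 1_{|f|\le KH},\qquad f^K=fI_K .$$

The variables $U_j$ associated with $f^K$ are bounded by $KZ_p$, and $\mathbb EZ_p=\pi_p(H)$. Therefore

$$\mathbb E|\nu_p(f)-\nu_{p-1}(Mf)|\le K\pi_p(H)N^{-1/2}+2\pi_p(|f-f^K|).$$

Let $N\to\infty$ and then $K\to\infty$. By induction on $p$,

$$\nu_p(f)\to\pi_p(f)\quad\text{in }L^1\qquad\text{for all }f\in L^1(\pi_p).\tag{8}$$

Next we show that, with the convention $e^{-\infty}=0$,

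$$\psi(f):=\mathbb E[e^{iD(f)}\mid\mathcal F_{p-1}]\to e^{-v(f)/2}\quad\text{in probability}.\tag{9}$$

Put $L=\pi_p(H)+1$. Since $Z_p=\nu_{p-1}(H)$, the event $\{Z_p\le L\}\in\mathcal F_{p-1}$ has probability tending to one by (8). We work on this event.

*Case $v(f)<\infty$.* The Taylor expansion of Step 2 applies to $if^K$. With (3) and (8), it gives $\psi(f^K)\to e^{-v(f^K)/2}$ in probability. Also,

$$|\psi(f)-\psi(f^K)|^2\le\mathbb E[D(f-f^K)^2\mid\mathcal F_{p-1}]=\hat v(f-f^K)\to v(f-f^K)$$

in probability. As $K\to\infty$, dominated convergence gives $v(f^K)\to v(f)$ and $v(f-f^K)\to0$. This proves (9).

*Case $v(f)=\infty$.* Let $J=I_K(\xi_p^1)I_K(\xi_p^2)$ and take $N\ge\max(2,4K^2L^2)$. If $J=1$, then $|U_1-U_2|\le\sqrt N$. Since $\cos x\le1-x^2/3$ for $|x|\le1$,

$$|\psi(f)|^2=\mathbb E\Big[\cos\frac{U_1-U_2}{\sqrt N}\,\Big|\,\mathcal F_{p-1}\Big]^N\le\exp\Big(-\tfrac13\,\mathbb E[(U_1-U_2)^2J\mid\mathcal F_{p-1}]\Big).$$

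Here the conditional mean of the cosine is nonnegative, being a squared modulus. By (1) and (8), the conditional expectation in the exponent converges in probability to

$$2\big[\pi_p(HI_K)\,\pi_p(f^2I_K/H)-\pi_p(fI_K)^2\big].$$

This tends to infinity with $K$. Hence $\psi(f)\to0$ in probability, which is (9).

Since $|\psi(f)|\le1$, (9) implies

$$\big|\mathbb Ee^{iS_p(f)}-e^{-v(f)/2}\,\mathbb Ee^{iS_{p-1}(Mf)}\big|\le\mathbb E|\psi(f)-e^{-v(f)/2}|\to0 .$$

By induction and (4), $\mathbb Ee^{itS_n(f)}\to e^{-t^2\sigma_n^2(f)/2}$ for every $t\ne0$. If the variance is finite, Lévy's theorem applies. If it is infinite, integrating in $t$ against the standard Gaussian density gives $\mathbb Ee^{-S_n(f)^2/2}\to0$. Thus $|S_n(f)|\to\infty$ in probability. ∎

On $\{\hat P>0\}$ we have $\sqrt N(\hat c-c)=S_n(\beta)/\hat P$, and $\hat P\to P>0$ by (8). So, under the assumptions of this section, each of parts 2 and 3 of Theorem 1 holds exactly when its stated variance is finite. In the Gaussian examples of [DG], both $H_p$ and $1/H_p$ are integrable, so both central limit theorems apply.
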